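\documentclass[a4paper,11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\BCD}{\mathrm{BCD}}

\title{\textbf{Three Marginals Detect Hilbertian Geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Han and Liu proved that a finite-dimensional normed space is Euclidean if its Boltzmann entropy satisfies Jensen's inequality at Wasserstein barycenters. We give a short, elementary proof in which no barycenter has to be identified. It treats all norms at once and uses no Kantorovich potentials, no uniqueness of barycenters, and no parallelogram law.

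Varying the weight of one marginal turns Jensen's inequality into an inequality between the three side lengths of a Wasserstein triangle. One choice of triangle then shows that the dual norm is an $L^2$ norm. Only families of three measures are needed, and this number is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Building on McCann's displacement convexity \cite{McCann}, Lott--Villani \cite{LottVillani} and Sturm \cite{Sturm} defined nonnegative Ricci curvature, $\mathrm{CD}(0,\infty)$, as convexity of the entropy along Wasserstein geodesics. This condition does not see whether a norm is Euclidean: with Lebesgue measure, it holds for every norm on $\R^n$ \cite[p.~926]{Villani}.

A point on a geodesic is a barycenter of the two endpoints, so it is natural to allow more measures. The resulting Jensen inequality for the entropy was proved by Agueh--Carlier in Euclidean space \cite{AguehCarlier} and by Kim--Pass on Riemannian manifolds with a lower Ricci bound \cite{KimPass}. Han, Liu and Zhu \cite{HanLiuZhu} took it as the definition of the barycenter curvature-dimension condition.

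We recall the definition for a real normed space $(E,\|\cdot\|)$ of dimension $1\le n<\infty$, with Lebesgue measure $\cL^n$. Let $\cP_2(E)$ be the set of probability measures with finite second moment, and let $W_2$ be the Wasserstein distance for the cost $\|x-y\|^2$. The entropy $\Ent:\cP_2(E)\to(-\infty,+\infty]$ equals $\int\rho\log\rho\,\dd\cL^n$ at $\rho\cL^n$, and $+\infty$ at measures that are not absolutely continuous.

\begin{definition}[BCD condition]\label{def:bcd}
The space $(E,\|\cdot\|,\cL^n)$ satisfies $\BCD(0,\infty)$ if, given $\mu_1,\dots,\mu_m\in\cP_2(E)$ and positive weights $\lambda_1,\dots,\lambda_m$ with sum $1$, the functional $\eta\mapsto\sum_i\lambda_iW_2^2(\eta,\mu_i)$ has a minimizer $\bar\mu\in\cP_2(E)$ with
\begin{equation}\label{eq:jensen}
\Ent(\bar\mu)\le\sum_i\lambda_i\Ent(\mu_i).
\end{equation}
The minimizers are called barycenters of the marginals $\mu_i$.
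\end{definition}

Our aim is a simple proof of the rigidity theorem of Han and Liu \cite[Theorem~1.2]{HanLiu}. The proof also produces the inner product, in terms of the probability measure
\begin{equation}\label{eq:gamma}
\gamma:=Z^{-1}e^{-\|x\|^2/2}\,\cL^n,
\qquad Z:=\int_E e^{-\|x\|^2/2}\,\dd x.
\end{equation}

\begin{theorem}[Rigidity from three marginals]\label{thm:main}
Suppose that $(E,\|\cdot\|,\cL^n)$ satisfies $\BCD(0,\infty)$, or merely the case $m=3$ of Definition~\ref{def:bcd}. Then the dual norm is given by
\begin{equation}\label{eq:main}
\|p\|_*^2=\int_E p(x)^2\,\dd\gamma(x)\qquad\forall p\in E^*.
\end{equation}
In particular, $\|\cdot\|$ comes from an inner product.
\end{theorem}

The number three cannot be lowered, since the case $m=2$ is $\mathrm{CD}(0,\infty)$.

\medskip

The original proof \cite{HanLiu} has two parts. For a strictly convex norm, four $c$-concave potentials with sum zero produce four measures with a prescribed, unique barycenter, and \eqref{eq:jensen} gives the parallelogram law in $E^*$. A second construction excludes flat faces of the unit ball. In the sequel \cite{HanLiuII}, Han and Liu adapt the four-marginal argument to metric measure spaces and prove that $\BCD(K,N)$ and $\mathrm{RCD}(K,N)$ are equivalent for $1<N<\infty$. They also observe that a barycenter becomes unique once it is added to the family \cite[Proposition~2.2]{HanLiuII}.

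Inserting this observation into \cite{HanLiu} removes the analysis of flat faces, and gives the shortest argument we can extract from the literature. That argument still solves a barycenter problem exactly. It constructs the potentials, checks their $c$-concavity, certifies the barycenter by duality, makes it unique with a fifth marginal, and ends with the Jordan--von Neumann theorem \cite{JvN}. None of these steps occurs below. Apart from calculus and linear algebra, we use only the triangle inequalities in $L^2$ and for $W_2$, and the nonnegativity of relative entropy.

\subsection*{Proof strategy}

\noindent\textit{Varying one weight.}
Add $\gamma$, with weight $\alpha$, to a pair of measures. The minimal barycenter cost grows with $\alpha$ at the rate $W_2^2(\eta_\alpha,\gamma)$, where $\eta_\alpha$ is a barycenter. Wherever $\eta_\alpha$ may be, Jensen's inequality bounds its entropy, and this keeps it away from $\gamma$. Integrating over $0<\alpha<\infty$ gives an inequality in which barycenters no longer appear.

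\medskip\noindent\textit{One test triangle.}
We apply this inequality to a dilation of $\gamma$ and a stretch of $\gamma$ in one direction. The leading term gives \eqref{eq:main}.

\medskip

The stretch is the rank-one map of \cite[Section~3.1]{HanLiu}. Differentiating a penalized minimum with respect to the penalty is a standard device in De Giorgi's theory of minimizing movements \cite[Section~3.1]{AGS}. Lemma~\ref{lem:entropy} is the classical maximum entropy principle, written in the form of an HWI inequality \cite{OttoVillani}. The dilations of $\gamma$ form a solution of the heat equation of the norm, so our test is related in spirit to the theorem of Ohta--Sturm that this flow is not $W_2$-contractive on non-Euclidean Minkowski spaces \cite{OhtaSturm}. The proof does not rely on any result of these works.

\subsection*{Organization}
Section~\ref{sec:preliminaries} records elementary bounds for distances and entropies. Section~\ref{sec:three-point} derives the three-point inequality from BCD. Section~\ref{sec:hilbert} proves Theorem~\ref{thm:main}.

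\section{Preliminaries}\label{sec:preliminaries}

\subsection{Second moments}

If $f:E\to\R$ is $1$-Lipschitz, then
\begin{equation}\label{eq:minkowski}
\bigl|\|f\|_{L^2(\mu)}-\|f\|_{L^2(\eta)}\bigr|\le W_2(\mu,\eta)
\qquad\forall\mu,\eta\in\cP_2(E).
\end{equation}
Indeed, for any coupling $\pi$ of $\mu$ and $\eta$, the left-hand side is at most $\|f(x)-f(y)\|_{L^2(\pi)}$, and $|f(x)-f(y)|\le\|x-y\|$. Also, differentiating $\int_E e^{-s\|x\|^2/2}\,\dd x=s^{-n/2}Z$ at $s=1$ gives
\begin{equation}\label{eq:moment}
\int_E\|x\|^2\,\dd\gamma=n.
\end{equation}

\subsection{An entropy bound}

Set
\[
H(\eta):=\Ent(\gamma)-\Ent(\eta).
\]
Here $\Ent(\gamma)=-\log Z-n/2$ by \eqref{eq:moment}. A change of variables shows that $H(T_\#\gamma)=\log|\det T|$ for every invertible linear map $T$.

\begin{lemma}[Entropy controls the distance to $\gamma$]\label{lem:entropy}
Every $\eta\in\cP_2(E)$ satisfies
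\[
H(\eta)\le\sqrt n\,W_2(\eta,\gamma).
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ has finite entropy. Define $s>0$ by $\int\|x\|^2\,\dd\eta=ns^2$. The entropy of $\eta$ relative to the probability density $Z^{-1}s^{-n}e^{-\|x\|^2/(2s^2)}$ is nonnegative, that is,
\[
0\le\Ent(\eta)+\log Z+n\log s+\frac n2=n\log s-H(\eta).
\]
Hence $H(\eta)\le n(s-1)$. By \eqref{eq:minkowski} with $f=\|\cdot\|$, we have $\sqrt n\,(s-1)\le W_2(\eta,\gamma)$.
\end{proof}

\section{A three-point inequality from BCD}\label{sec:three-point}

From now on we assume the case $m=3$ of Definition~\ref{def:bcd}. It is used only in the next proposition. The right-hand side of \eqref{eq:three-point} is the Euclidean formula for the squared distance from a vertex of a triangle to a point of the opposite side.

\begin{proposition}[Three-point inequality]\label{prop:three-point}
Let $\mu_0,\mu_1\in\cP_2(E)$ have finite entropy, let $0<\lambda<1$, and suppose that
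$\bar H:=(1-\lambda)H(\mu_0)+\lambda H(\mu_1)\ge0$. Then
\begin{equation}\label{eq:three-point}
\frac{\bar H^2}{n}\le
(1-\lambda)W_2^2(\gamma,\mu_0)+\lambda W_2^2(\gamma,\mu_1)
-\lambda(1-\lambda)W_2^2(\mu_0,\mu_1).
\end{equation}
\end{proposition}

\begin{proof}
For $\eta\in\cP_2(E)$ and $\alpha\ge0$, put
\[
F(\eta):=(1-\lambda)W_2^2(\eta,\mu_0)+\lambda W_2^2(\eta,\mu_1),
\qquad
V(\alpha):=\inf_{\eta}\bigl\{F(\eta)+\alpha W_2^2(\eta,\gamma)\bigr\}.
\]
For $\alpha>0$, apply BCD to $\mu_0,\mu_1,\gamma$ with weights proportional to $1-\lambda,\lambda,\alpha$. Since $H(\gamma)=0$, we obtain a measure $\eta_\alpha$ that attains $V(\alpha)$ and satisfies $H(\eta_\alpha)\ge\bar H/(1+\alpha)$. Let $0<\tau\le\alpha$. Using $\eta_\alpha$ as a competitor for $V(\alpha-\tau)$, and then Lemma~\ref{lem:entropy}, we find
\begin{equation}\label{eq:increment}
V(\alpha)-V(\alpha-\tau)\ge\tau W_2^2(\eta_\alpha,\gamma)
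\ge\frac{\bar H^2}{n}\,\frac{\tau}{(1+\alpha)^2}.
\end{equation}
The competitor $\gamma$ shows that $V\le F(\gamma)$. Summing \eqref{eq:increment} over $\alpha=\tau,2\tau,\dots$ and letting $\tau\downarrow0$ therefore gives
\[
F(\gamma)-V(0)\ge\frac{\bar H^2}{n}\int_0^\infty\frac{\dd\alpha}{(1+\alpha)^2}=\frac{\bar H^2}{n}.
\]
Finally, $V(0)\ge\lambda(1-\lambda)W_2^2(\mu_0,\mu_1)$, by the triangle inequality and the elementary bound $(1-\lambda)a^2+\lambda b^2\ge\lambda(1-\lambda)(a+b)^2$.
\end{proof}

\section{The dual norm is an \texorpdfstring{$L^2$}{L2} norm}\label{sec:hilbert}

\subsection*{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in E^*$ with $\|p\|_*=1$, and put $\sigma:=\|p\|_{L^2(\gamma)}$. By homogeneity, \eqref{eq:main} follows once we show that $\sigma=1$.

Choose any $v\in E$ with $\|v\|=p(v)=1$. For $|t|<1/2$ and $0<\varepsilon<1$, let
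\[
\mu_0:=\bigl(x\mapsto x+\varepsilon x\bigr)_\#\gamma,
\qquad
\mu_1:=\bigl(x\mapsto x+t\,p(x)v\bigr)_\#\gamma.
\]
The second map fixes $\ker p$ and multiplies $v$ by $1+t$, so its determinant is $1+t$. Thus
\[
H(\mu_0)=n\log(1+\varepsilon),\qquad H(\mu_1)=\log(1+t).
\]
Moreover,
\[
W_2(\gamma,\mu_0)\le\varepsilon\sqrt n,
\qquad
W_2(\gamma,\mu_1)\le|t|\,\sigma,
\qquad
W_2(\mu_0,\mu_1)\ge|t-\varepsilon|\,\sigma.
\]
The first two bounds come from transporting $\gamma$ by the defining maps. The third is \eqref{eq:minkowski} with $f=p$, because $\|p\|_{L^2(\mu_0)}=(1+\varepsilon)\sigma$ and $\|p\|_{L^2(\mu_1)}=(1+t)\sigma$.

Fix $t$ and take $\lambda=\varepsilon$. As $\varepsilon\downarrow0$, we have $\bar H/\varepsilon\to n+\log(1+t)>0$. So Proposition~\ref{prop:three-point} applies for small $\varepsilon$, and gives
\[
\frac{\bar H^2}{n}\le n\varepsilon^2+\varepsilon\sigma^2\bigl(t^2-(1-\varepsilon)(t-\varepsilon)^2\bigr).
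\]
Divide by $\varepsilon^2$ and let $\varepsilon\downarrow0$:
\begin{equation}\label{eq:limit}
\frac{\bigl(n+\log(1+t)\bigr)^2}{n}\le n+\sigma^2(2t+t^2)
\qquad\text{for }|t|<\tfrac12.
\end{equation}
The two sides are equal at $t=0$, so their derivatives there are equal. This reads $2=2\sigma^2$, and proves \eqref{eq:main}.

Thus $\|\cdot\|_*$ comes from the inner product $\int pq\,\dd\gamma$. The dual of a Euclidean space is Euclidean, and $E$ is linearly isometric to $E^{**}$, so $\|\cdot\|$ comes from an inner product as well.
\end{proof}

\begin{remark}[Compactly supported marginals]
The blow-up argument for Finsler manifolds in \cite[Corollary~1.3]{HanLiu} uses the theorem with \eqref{eq:jensen} assumed only for compactly supported marginals. The proof above covers this form too.

In Proposition~\ref{prop:three-point}, fix $\alpha>0$ and apply the hypothesis to the normalized restrictions of $\mu_0,\mu_1,\gamma$ to the ball of radius $j$, obtaining barycenters $\eta^j$. As $j\to\infty$, the restrictions converge in $W_2$ and in entropy. By the triangle inequality, the square roots of their barycenter functionals converge uniformly on $\cP_2(E)$. Hence $(\eta^j)$ is a minimizing sequence for $V(\alpha)$, and $\liminf_jH(\eta^j)\ge\bar H/(1+\alpha)$. Using $\eta^j$ in place of $\eta_\alpha$ and letting $j\to\infty$ gives the inequality between the outer terms of \eqref{eq:increment}. The rest of the proof is unchanged.
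\end{remark}

\end{document}
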